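\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\GP}{\mathsf{GP}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\nul}{\mathsf{null}}
\newcommand{\meager}{\mathsf{meager}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\shr}{\operatorname{shr}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^\frown}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
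\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{Goldstern's principle with a large bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstern's principle $\GP(\all)$ says that every monotone $\omega^\omega$-indexed family of null sets has a null union. Goto proved that it holds in the Laver model, where $\frakb=\frakc=\aleph_2$. We determine all values that the pair $(\frakb,\frakc)$ can take under this principle. Given $\CH$, a regular $\kappa\ge\aleph_2$ and $\lambda=\lambda^{\aleph_0}\ge\kappa$, we force $\frakb=\frakd=\kappa$ and $\frakc=\lambda$ in such a way that every non-null set of reals has a non-null subset of size $\aleph_1$. We also show that $\GP(\all)$ implies $\cov(\meager)<\frakb$.
\end{abstract}

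\maketitle

\section{Introduction}

A family $\seq{A_x:x\in\omega^\omega}$ of subsets of $2^\omega$ is \emph{monotone} if $A_x\subseteq A_{x'}$ whenever $x\le x'$ pointwise. Goldstern \cite{Gol93} proved that a uniformly analytic monotone family of null sets has a null union. Goto \cite{Got22} introduced the principle $\GP(\all)$, which drops the definability assumption. He refuted it under $\CH$ and proved it in the Laver model. He later noted that it also holds after iterating Laver and random forcing alternately \cite{Got25}. Both models satisfy $\frakb=\frakc=\aleph_2$.

The usual ways of enlarging $\frakb$ do not give other models. Countable support iterations leave $\frakc\le\aleph_2$, and finite support iterations refute $\GP(\all)$ \cite[Proposition 4.5]{Got22}. Adding random reals does not change $\frakb$. We use a different construction to prove the following.

\begin{thm}\label{thm:main}
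Assume $\CH$. Let $\kappa\ge\aleph_2$ be regular and let $\lambda=\lambda^{\aleph_0}\ge\kappa$. There is a cofinality preserving forcing extension in which
\begin{enumerate}
\item $\frakb=\frakd=\kappa$ and $\frakc=\lambda$,
\item every non-null subset of $2^\omega$ has a non-null subset of size $\aleph_1$, and
\item $\GP(\all)$ holds.
\end{enumerate}
\end{thm}

Clause (2) gives more than (3). It implies that a family of null sets has a null union as soon as any $\aleph_1$ of its members do. The hypotheses on the cardinals are best possible.

\begin{cor}\label{cor:main}
Assume $\mathsf{GCH}$ and let $\kappa,\lambda$ be cardinals. Some cofinality preserving extension satisfies $\GP(\all)+(\frakb=\kappa)+(\frakc=\lambda)$ if and only if $\kappa$ is regular, $\aleph_2\le\kappa\le\lambda$ and $\cf(\lambda)>\omega$.
\end{cor}

In particular, Problem 11.1(1) of \cite{Got22} has a positive answer, even with $\frakb$ in place of $\frakc$. We do not settle Problem 11.1(2), which asks for $\GP(\all)$ together with $\frakb<\frakd$.

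The forcing consists of a $\sigma$-closed preparation followed by a ccc algebra. This plan, and the use of generically chosen Laver-type forcings to preserve outer measure, come from Judah--Shelah \cite{JS90} and Goldstern--Kellner--Shelah--Wohofsky \cite{GKSW14}. In place of ultrafilters we use the finitely additive strategic measures of Dubins--Savage \cite{DS65} and Purves--Sudderth \cite{PS76}. Our convex averaging is modelled on Mokobodzki's medial limits \cite{Mey73}. The second step of the preparation adds a coherent family, in the spirit of Koszmider \cite{Kos93}. The Laver model was used earlier by Weiss for the closely related generalized Egorov theorem; see \cite{Pin06}.

Section \ref{sec:conditions} gives a necessary and a sufficient condition for $\GP(\all)$. Section \ref{sec:stopping} develops a generic way of stopping a finitely additive Markov chain. Section \ref{sec:forcing} defines the forcing and computes $\frakb$, $\frakd$ and $\frakc$. Section \ref{sec:exact} proves the main lemma, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

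We finish this section by fixing terminology. For $\le^*$, $\frakb$, $\frakd$ and $\cov(\meager)$ see \cite{BJ95}. The usual measure on $2^\omega$ is $\mu$, and $\lh(e)$ is the length of a sequence $e$.

\begin{defi}
\begin{enumerate}
\item A \emph{null tower} is a well-ordered increasing sequence of null sets whose union is not null.
\item $\shr(\nul)$ is the least cardinal $\theta$ such that every non-null set has a non-null subset of size at most $\theta$ (see \cite{KY96}).
\end{enumerate}
\end{defi}

\section{A necessary and a sufficient condition for $\GP(\all)$}\label{sec:conditions}

\begin{fact}[{\cite[Theorem 4.2]{Got22}}]\label{fact:tower}
$\GP(\all)$ implies that no null tower has length $\frakb$.
\end{fact}

\begin{fact}[{\cite{BS92}; see \cite[Section 2.6]{BJ95}}]\label{fact:bs}
The least size of a family of closed null sets with non-null union is $\cov(\meager)$.
\end{fact}

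The next theorem strengthens \cite[Proposition 4.4]{Got22}.

\begin{thm}\label{thm:necessary}
$\GP(\all)$ implies $\cov(\meager)<\frakb$.
\end{thm}
\begin{proof}
By Fact \ref{fact:tower} it suffices to find a null tower of length $\frakb$ when $\frakb\le\cov(\meager)$. If equality holds, use the initial unions of a family from Fact \ref{fact:bs}.

Suppose $\frakb<\cov(\meager)$. Let $\seq{f_\xi:\xi<\frakb}$ be $\le^*$-increasing and unbounded. Let $Z_\xi$ be the null set of those $y$ that vanish on $[f_\xi(n),f_\xi(n)+n)$ for infinitely many $n$. We show that the sets $\bigcap_{\eta\ge\xi}Z_\eta$ form a null tower.

Given a null set, choose a nonempty compact $P$ disjoint from it, all of whose nonempty relatively open subsets have positive measure. For $u\in2^{<\omega}$,
\[
\lim_{k\to\infty}\mu\{y\in P\cap[u]:y\text{ vanishes on }[k,k+n)\}=2^{-n}\mu(P\cap[u]).
\]
Choose $g(n)$ so that these sets are nonempty whenever $k\ge g(n)$, $\lh(u)\le n$ and $P\cap[u]\neq\emptyset$. For all large $\xi$ we have $f_\xi\not\le^*g$, so $Z_\xi\cap P$ is a dense $G_\delta$ subset of $P$. Since $\frakb<\cov(\meager)$, these sets have a common point.
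\end{proof}

\begin{lem}\label{lem:sufficient}
$\shr(\nul)<\frakb$ implies $\GP(\all)$.
\end{lem}
\begin{proof}
Let $\seq{A_x}$ be a monotone family of null sets and let $Y\subseteq\bigcup_xA_x$ have size less than $\frakb$. For $y\in Y$ choose $x_y$ with $y\in A_{x_y}$, and let $x$ be a $\le^*$-bound of the $x_y$. Then $Y$ is covered by the countably many sets $A_{x'}$ with $x'=^*x$. So $Y$ is null.
\end{proof}

\section{Generic stopping rules}\label{sec:stopping}

Let $W$ be a countable set. A \emph{kernel} $K$ on $W$ assigns to each $s\in W$ a finitely additive probability measure $K(s,\cdot)$ on all subsets of $W$. It acts on bounded functions by $Kf(s)=\int f(s')K(s,ds')$. Thus $KK'$ means ``first $K$, then $K'$''. A bounded $f$ is \emph{harmonic} for $K$ if $Kf=f$. Limits of finitely additive measures are setwise.

\begin{defi}
Suppose each $s\in W$ has a \emph{time} $|s|\in\omega$ and a \emph{history} $h(s)\in\omega^{<\omega}$. A \emph{core} for a kernel $\tau$ is a set $U\subseteq W$ such that
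\begin{enumerate}
\item $h$ is finite-to-one on $U$,
\item for $s\in U$, the measure $\tau(s,\cdot)$ concentrates on $\{s'\in U:h(s')=h(s)\cat|s'|\}$, and
\item the sets $U^{(0)}=U$, $U^{(n+1)}=\{s:\tau(s,U^{(n)})=1\}$ cover $W$.
\end{enumerate}
A \emph{loop} is a kernel that has a core. We write $f\approx g$ if $f-g$ tends to $0$ along the cofinite filter of some core.
\end{defi}

The intersection of two cores is a core. For nonnegative numbers $\eps_s$ indexed by a core, put $\bar\eps_s=\sum\{\eps_{s'}:h(s')\supseteq h(s)\}$. Each $s'$ contributes to finitely many of these sums. Hence $\bar\eps_s\to0$ if the $\eps_s$ are summable. For the same reason, positive $\eps_s$ can be chosen so that the $\bar\eps_s$ obey any prescribed positive bounds. We use the same notation for numbers indexed by $\omega^{<\omega}$.

\begin{defi}
A \emph{rule} is a function $R\colon\omega^{<\omega}\to[0,1]$, supported in a well-founded tree, whose sum along every infinite branch of $\omega^{<\omega}$ is $1$. If $R(\emptyset)<1$, its \emph{residues} are the rules $(R/n)(e)=R(n\cat e)/(1-R(\emptyset))$. Iterated residues are written $R/e$. By recursion on the rank of $R$ define
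\begin{equation}\label{eq:rule}
\tau^Rf(s)=R(\emptyset)f(s)+(1-R(\emptyset))\int\tau^{R/|s'|}f(s')\,\tau(s,ds').
\end{equation}
A \emph{scheme} is a family $S=\seq{S_e:e\in\omega^{<\omega}}$ of rules. Put $\tau^Sf(s)=\tau^{S_{h(s)}}f(s)$. The rule $R*_eS$ is defined by
\[
(R*_eS)(d)=\sum_{d=d'\cat d''}R(d')S_{e\cat d'}(d'').
\]
The forcing $\KK$ consists of all schemes. We let $S'\le S$ if, for all but finitely many $e$, the rule $S'_e$ has the form $R*_eS$.
\end{defi}

Induction on rank shows that $\tau^R$ is affine in $R$. It also shows that $\tau^{R*S}f(s)=\tau^R\tau^Sf(s)$ for $s$ in a core, where $*$ abbreviates $*_{h(s)}$.

The order on $\KK$ is transitive, since the finite exceptional sets may be closed under initial segments. It is also $\sigma$-closed. Indeed, let $\seq{S^n}$ be decreasing. Exhaust $\omega^{<\omega}$ by increasing finite sets $E_n$ that contain the exceptions to $S^n\le S^m$ for all $m\le n$. Setting $S_e=S^n_e$ for $e\in E_{n+1}\setminus E_n$ gives a lower bound.

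\begin{lem}\label{lem:stable}
For $e\in\omega^{<\omega}$ let $D_e$ be a nonempty closed bounded convex subset of a reflexive Banach space. Let $P_e\colon\prod_nD_{e\cat n}\to D_e$ be affine and nonexpansive for the supremum metric. For $f\in\prod_eD_e$ define $P^Rf$ and $P^Sf$ as above, with $P_e$ in place of the integral. Then for any positive numbers $\eps_e$, densely many $S\in\KK$ satisfy
\[
\|P^RP^Sf(e)-P^Sf(e)\|\le\eps_e\quad\text{for all $e$ and all rules $R$.}
\]
\end{lem}
\begin{proof}
It is enough to find one such scheme for every $f$. For if $S$ works for $P^{S'}f$, then $\seq{S_e*_eS'}$ is below $S'$ and works for $f$.

Let $C^0_e$ be the closure of $\{P^Rf(e):R\text{ a rule}\}$. Let $C^{\xi+1}_e$ be the closure of $P_e[\prod_nC^\xi_{e\cat n}]$, and take intersections at limits. Nonexpansiveness gives $C^1_e\subseteq C^0_e$, so these closed convex sets decrease. They are nonempty by weak compactness. Let $C_e$ be their eventual values.

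Choose positive $\eta_e$ with $3\bar\eta_e\le\eps_e$. By recursion on length choose $g(e)\in C_e$ such that $\|P_e\seq{g(e\cat n)}_n-g(e)\|\le\eta_e$. Then choose $S_e$ so that $P^{S_e}f(e)$ is within $\min_{d\subseteq e}\eta_d$ of $g(e)$. The function $g'=P^Sf$ satisfies $\|P_e\seq{g'(e\cat n)}_n-g'(e)\|\le3\eta_e$. By induction on $R$ we get $\|P^Rg'(e)-g'(e)\|\le3\bar\eta_e$.
\end{proof}

\begin{lem}\label{lem:star}
Let $G$ be $\KK$-generic over a model containing a loop $\tau$.
\begin{enumerate}
\item For each bounded $f$ there is a unique harmonic function $\tau^*f$ such that $\tau^Sf\approx\tau^*f$ for some $S\in G$. For such $S$ we have $\tau^*f=\lim_n\tau^n\tau^Sf$ pointwise.
\item $\tau^*$ is a kernel. It fixes harmonic functions, and $f\approx g$ implies $\tau^*f=\tau^*g$.
\item If $s$ is in a core and $S\in G$, then $\tau^*(s,\cdot)$ is the limit of a net of measures $\tau^{R*S}(s,\cdot)$.
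\end{enumerate}
\end{lem}
\begin{proof}
If $f\approx0$, then $\tau^Sf\approx0$ for every scheme $S$, and $\tau^nf\to0$ pointwise. So $\approx$-equivalent harmonic functions are equal. Moreover, if $\tau^Sf\approx\varphi$ with $\varphi$ harmonic, then $\tau^{S'}f\approx\varphi$ for every $S'\le S$. This gives uniqueness and the limit formula.

For existence, fix a core $U$. Apply Lemma \ref{lem:stable} with summable $\eps_e$ and with $D_e$ a cube in $\mathbb R^{U\cap h^{-1}(e)}$. We get $S\in G$ such that $g=\tau^Sf$ satisfies $|\tau^ng(s)-g(s)|\le\eps_{h(s)}$ for all $n$ and all $s\in U$. Then $\tau^ng$ converges uniformly on each $U^{(m)}$. The limit is harmonic and is $\approx g$.

Part (2) follows because $G$ is directed. For (3), take $S'\le S$ in $G$ that witnesses (1) for finitely many given functions. For large $n$ the measure $\tau^n\tau^{S'}(s,\cdot)$ has the form $\tau^{R*S}(s,\cdot)$.
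\end{proof}

\section{The forcing}\label{sec:forcing}

From now on assume the hypotheses of Theorem \ref{thm:main}, and let $\Theta$ be the ordinal sum $\lambda+\kappa$. Let $L=\{\delta<\Theta:\cf(\delta)=\omega\}$. The nonzero elements of $\Theta\setminus L$ are called \emph{letters}. For each $\delta\in L$ fix an increasing sequence $\seq{\delta_n}$ of successor ordinals converging to $\delta$.

Let $G=\seq{G_{\beta\alpha}:\beta<\alpha<\Theta}$ be generic for the countable support product of copies of $\KK$. This product is $\sigma$-closed, and it is $\aleph_2$-cc by $\CH$. We work in $V[G]$.

\begin{defi}
A \emph{base} is a triple $(a,k,u)$ such that
\begin{enumerate}
\item $a\subseteq\Theta$ is countable and closed, and $0\in a$,
\item $u_\alpha\in\omega^{<\omega}$ for each letter $\alpha\in a$, and
\item for $\delta\in a\cap L$, the function $k_\delta$ maps a nonempty final segment of $\omega$ into $\omega$, we have $\delta_n\in a$ for $n\in\dom k_\delta$, and $\lh(u_{\delta_n})=k_\delta(n)$ for almost all $n$.
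\end{enumerate}
Let $\PP$ be the set of bases. Put $(a',k',u')\le(a,k,u)$ if $a\subseteq a'$, $k\subseteq k'$, and $u'_\alpha=u_\alpha$ for all but finitely many letters $\alpha\in a$. The extension is \emph{literal} if $u\subseteq u'$.
\end{defi}

Every extension is equivalent to a literal one.

\begin{lem}\label{lem:base}
Every $\omega$-sequence of successive literal extensions has a common literal extension. Every base has an extension whose first coordinate includes a given countable set. The forcing $\PP$ is $\sigma$-closed and $\aleph_2$-cc.
\end{lem}
\begin{proof}
For the first two assertions we must complete to a base a countable set on which $u$ and $k$ are partly given. Enumerate its closure as $\{\gamma^i:i<\omega\}$. Suppose $\delta=\gamma^j\in L$ and $k_\delta$ is not given. Add a tail of $\seq{\delta_n}$ lying above every $\gamma^i<\delta$ with $i<j$.

The resulting set is closed. Indeed, a gap of the closure with right endpoint $\gamma^i$ meets only the tails with $j\le i$, and these do not accumulate inside the gap. Let the missing $u_\alpha$ be empty, and define the missing $k_\delta$ on the chosen tails by $k_\delta(n)=\lh(u_{\delta_n})$.

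The union of two bases that agree on their common part is a base. So the chain condition follows from $\CH$ and the $\Delta$-system lemma.
\end{proof}

Fix a base $(a,k,u)$. A \emph{state} $s$ consists of a time $|s|\in\omega$ and finite sequences $s_\alpha$ for the letters $\alpha\in a$, with $s_\alpha=u_\alpha$ for almost all $\alpha$. Let $W_a$ be the countable set of states. Let $X_a$ be the standard Borel space of all families $\seq{x_\alpha}$ in $\omega^{\le\omega}$ indexed by these letters.

Write $s\prec s'$ if $|s|<|s'|$ and each $s'_\alpha$ is $s_\alpha$ followed by an increasing, possibly empty, sequence in $(|s|,|s'|]$. For $x\in X_a$ define $s\prec x$ in the same way, with $|x|=\infty$. Note that
\begin{equation}\label{eq:linear}
\text{the states $s'$ with $s\preceq s'\preceq z$ are linearly ordered by $\prec$}
\end{equation}
for any $s$ and any $z\in W_a\cup X_a$. A kernel $K$ is \emph{progressive} if each $K(s,\cdot)$ concentrates on a set of states $s'\succ s$ that has finitely many elements of each time.

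The sequence $s_\alpha$ records the times at which $\alpha$ was written. To write $\alpha$, we run a lower level for a long time and stop it generically. We repeat this on lower and lower levels, down to level $0$.

\begin{defi}\label{def:kernels}
For $\beta\in a$ and letters $\alpha>\beta$, not necessarily in $a$, we define kernels $\tau_\beta,\rho^\alpha_\beta,\nu^\alpha_\beta$ and histories $h_\beta$ on $W_a$ by recursion on $\beta$.
\begin{enumerate}
\item $\tau_0$ adds $1$ to the time. So does $\rho_0^\alpha$, which also appends the new time to $s_\alpha$ if $\alpha\in a$. Let $h_0(s)=\seq{1,\dots,|s|}$.
\item If $\beta$ is a letter, put $\beta^-=\max(a\cap\beta)$. Let $\tau_\beta=\nu^\beta_{\beta^-}$, $\rho^\alpha_\beta=\nu^\alpha_{\beta^-}$ and $h_\beta(s)=s_\beta$.
\item If $\beta=\delta\in L$, let $n(s)$ be the least $n\in\dom k_\delta$ such that $\lh(s_{\delta_m})=k_\delta(m)$ for all $m\ge n$. At the state $s$, the kernels $\tau_\delta$ and $\rho_\delta^\alpha$ agree with $\tau_{\delta_{n(s)}}$ and $\rho^\alpha_{\delta_{n(s)}}$. Let $h_\delta(s)$ list the numbers $s_{\delta_m}(k_\delta(m))$ for $m\in n(s)\cap\dom k_\delta$, with $0$ in place of undefined entries.
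\item In all cases $\nu_\beta^\alpha=\tau_\beta^*\rho_\beta^\alpha$, where the star is computed from $G_{\beta\alpha}$.
\end{enumerate}
For any $\beta<\Theta$, a function on $W_a$ is \emph{$\beta$-harmonic} if it is harmonic for $\tau_{\max(a\cap[0,\beta])}$.
\end{defi}

The kernel $\tau_\beta$ depends only on the $G_{\gamma\gamma'}$ with $\gamma,\gamma'\in a\cap[0,\beta]$. So $G_{\beta\alpha}$ is generic over a model containing it. The next lemma is proved along with the recursion.

\begin{lem}\label{lem:kernels}
Let $\beta\in a$.
\begin{enumerate}
\item $\tau_\beta$ is a loop. The kernels $\tau_\beta,\rho_\beta^\alpha,\nu_\beta^\alpha$ are progressive. They change no coordinate above $\beta$, except that the last two append the final time to $s_\alpha$ if $\alpha\in a$.
\item If $f$ is $\beta$-harmonic and $\gamma\in a\cap[0,\beta]$, then $f$ is $\gamma$-harmonic. Moreover $\rho^\alpha_\gamma f=\nu_\gamma^\alpha f=f$ for all letters $\alpha>\gamma$ outside $a$.
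\item Every $\nu_\beta^\alpha f$ is $\beta$-harmonic. Hence $\nu_\beta^\alpha=\tau_\gamma^m\nu_\beta^\alpha$ for all $m$ and all $\gamma\in a\cap[0,\beta]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The assertions about progressiveness and coordinates hold for $\tau_\beta$ and $\rho_\beta^\alpha$ by induction. If $\beta\notin L$, a step of $\tau_\beta$ appends the new time to the history. If $\beta=\delta\in L$, a step increases $n(s)$ by one. By (3) below $\delta$, all entries of $h_\delta$ are almost surely defined after one step. From then on each step appends the new time to the history.

For each $s$ fix a set of full $\tau_\beta(s,\cdot)$-measure witnessing these properties, and allow only steps into these sets. Enumerate $W_a=\{s_i:i<\omega\}$. The states reachable from some $s_i$ in at least $i+2$ steps form a core, since a history bounds both $i$ and the time. By Lemma \ref{lem:star}(1), $\tau^*_\beta(s,\cdot)$ concentrates on states reachable from $s$. This gives the assertions about $\nu_\beta^\alpha$.

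(2) If $\beta$ is a letter, then $f=\nu^\beta_{\beta^-}f$ is $\beta^-$-harmonic, and we use induction. Let $\beta=\delta\in L$ and $m\in\dom k_\delta$. By induction, $\tau_{\delta_m}f$ is harmonic at all levels below $\delta_m$. So whenever $n(s)\le m$,
\[
f(s)=\tau_{\delta_{n(s)}}\cdots\tau_{\delta_m}f(s)=\tau_{\delta_m}f(s).
\]
For $\gamma<\delta_m$ the kernel $\tau_\gamma$ preserves the condition $n(s)\le m$. Taking $m$ large, we see that $f$ is $\gamma$-harmonic. The last assertion follows by induction on $\gamma$ from Lemma \ref{lem:star}(2).

Part (3) follows from the definition of the star and (2).
\end{proof}

Suppose a base on $b$ extends a base on $a$. Restriction is written $s\mapsto s|a$, and functions on $W_a$ lift to $W_b$. A kernel $K$ on $W_b$ \emph{projects to} $K'$ if $K(s,\cdot)$ has image $K'(s|a,\cdot)$ for all $s$.

\begin{lem}\label{lem:project}
Let $\beta\in b$ and $\bar\beta=\max(a\cap[0,\beta])$. Then $\nu^\alpha_\beta$ projects to $\nu^\alpha_{\bar\beta}$. If $\beta\in a$, then $\tau_\beta$, $\rho_\beta^\alpha$ and $\tau_\beta^*$ project to the kernels of the same names. A function on $W_a$ is $\beta$-harmonic if and only if its lift is.
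\end{lem}
\begin{proof}
Use induction on $\beta$. If $\beta\in a$, only the star needs an argument. The preimage of a core in $W_a$ contains a core in $W_b$. Restriction is finite-to-one on the latter, because it preserves $h_\beta$. So $\approx$ lifts, and Lemma \ref{lem:star}(1) applies.

Let $\beta\notin a$, let $f$ be a bounded function on $W_a$, and let $g$ be the lift of $\nu_{\bar\beta}^\alpha f$. If $\beta$ is a letter, then $\rho^\alpha_\beta f=g$ by induction. Also $\tau_\beta g=g$ by Lemma \ref{lem:kernels}(2). Hence $\nu_\beta^\alpha f=g$. If $\beta=\delta\in L$, the same reasoning works on the $\tau_\delta$-invariant set where $\delta_{n(s)}>\bar\beta$. For arbitrary $s$ and large $m$ we then get
\[
\nu_\delta^\alpha f(s)=\tau_{\delta_m}\nu_\delta^\alpha f(s)=\tau_{\delta_m}g(s)=g(s).
\]
The last assertion follows from the others and Lemma \ref{lem:kernels}(2).
\end{proof}

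Now suppose that $\alpha=\max a$ is a letter. Let $T_s$ be the set of $x\in X_a$ such that $s\prec x$, the sequence $x_\alpha$ is infinite, and $x$ has finitely many new entries below each bound. Each $x\in T_s$ is the limit of a unique chain $s=s_0\prec s_1\prec\cdots$ in which $|s_1|,|s_2|,\dots$ are the new entries of $x_\alpha$. We call $s_n$ the \emph{node} of $x$ of height $n$. The nodes form a tree with branch space $T_s$. We give $T_s$ the tree topology, whose basic open sets are the $T_t$ for nodes $t$.

The following holds for every finitely additive strategy on a discrete set. We state it for the one given by $\tau_\alpha$.

\begin{fact}[\cite{DS65,PS76}]\label{fact:ps}
There are unique finitely additive Borel probability measures $\sigma_s=\sigma_s^a$ on $X_a$, concentrated on $T_s$, with these properties.
\begin{enumerate}
\item For Borel $E$, the function $s\mapsto\sigma_s(E)$ is harmonic for $\tau_\alpha$.
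\item The measure of an open subset of $T_s$ is the supremum of the measures of its clopen subsets.
\item The measure of a Borel subset of $T_s$ is the supremum of the measures of its closed subsets.
\end{enumerate}
\end{fact}

Let $I_a$ be the family of Borel sets that are $\sigma_s$-null for every $s\in W_a$.

\begin{lem}\label{lem:sigma}
\begin{enumerate}
\item Let $f\ge0$ be bounded on the nodes of $T_s$, with $\tau_\alpha f\le f$. The set of $x$ having a node where $f\ge1$ has $\sigma_s$-measure at most $f(s)$.
\item If $E_t\subseteq T_t$ is Borel and $\sigma_t(E_t)\le\eps_n$ for each node $t$ of height $n$, then $\sigma_s(\bigcup_tE_t)\le\sum_n\eps_n$. In particular, $I_a$ is a $\sigma$-ideal.
\item Given countably many Borel maps into Polish spaces and $\eps>0$, there is a closed subset of $T_s$ of measure greater than $1-\eps$ on which they are all continuous.
\item If a base on $b$ extends the base on $a$ and $\max b$ is a letter, then $\sigma^b_s$ has image $\sigma^a_{s|a}$.
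\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $C$ be a clopen subset of the set in question. Every branch reaches a node $t$ with $f(t)\ge1$ or $T_t\cap C=\emptyset$. Well-founded induction from these nodes gives $\sigma_s(C)\le f(s)$.

(2) After increasing the $\eps_n$ slightly, we may assume that the $E_t$ are open. Apply (1) to
\[
f(t)=\min\Big(1,\ \sum_{t'\preceq t}\sigma_t(E_{t'})+\sum_{n>\operatorname{height}(t)}\eps_n\Big),
\]
where $t'$ ranges over nodes.

(3) It suffices to make given Borel sets $B_n$ relatively clopen. At each node $t$ of height $n$, choose closed subsets of $T_t\cap B_n$ and $T_t\setminus B_n$ whose complement $E_t$ in $T_t$ has $\sigma_t$-measure below $\eps2^{-n-2}$. Remove $\bigcup_tE_t$ and use (2).

(4) By Lemma \ref{lem:kernels}, each step of $\tau_{\max b}$ almost surely writes $\max a$. So (2) gives $x|a\in T_{s|a}$ almost surely. Let $O\subseteq T_{s|a}$ be open. The function $t\mapsto\sigma^a_{t|a}(O)$ is harmonic for $\tau_{\max b}$. If $x|a\in O$, it equals $1$ at all late nodes of $x$. By (1), $\sigma^b_s\{x:x|a\in O\}\le\sigma^a_{s|a}(O)$. Regularity extends this to Borel sets, and taking complements gives equality.
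\end{proof}

Let $G'$ be $\PP$-generic over $V[G]$ and work in $V[G][G']$. This model has the same cofinalities and the same countable sequences of ordinals as $V$. The filter $G'$ determines $k_\delta$ for every $\delta\in L$.

\begin{defi}
A \emph{support} is a countable closed set $a\subseteq\Theta$ such that $0\in a$, $\max a$ is a letter, and $\delta_n\in a$ whenever $\delta\in a\cap L$ and $n\in\dom k_\delta$. It carries the base obtained by restricting a member of $G'$, which is unique up to equivalence. Let $\Alg$ be the direct limit of the algebras $\operatorname{Borel}(X_a)/I_a$ over all supports $a$.
\end{defi}

By Lemma \ref{lem:sigma}, the connecting maps are injective $\sigma$-homomorphisms. Every countable subset of $\Theta$ is contained in a support, so $\Alg$ is $\sigma$-complete.

\begin{lem}
$\Alg$ is ccc.
\end{lem}
\begin{proof}
Suppose that in $V[G]$ a base $p_0$ forces $\dot D$ to be an uncountable antichain. A \emph{modification} $v$ specifies a time and new values at finitely many letters. Applied to $u$, it gives a state $u^v$. We build successive literal extensions $p_n=(a_n,k_n,u_n)$. By bookkeeping, each pair $(v,m)$ with $v$ a modification on $\bigcup_na_n$ and $m\ge1$ is considered at infinitely many stages, always after the letters of $v$ have appeared.

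When $(v,m)$ is considered at stage $n$, look for a literal extension $q=(a,k,u)$ of $p_n$, with $\max a$ a letter, and a Borel $E\subseteq X_a$ with $\sigma_{u^v}(E)>1/m$. We require $q$ to force that $E$ represents a member of $\dot D$ not chosen before. If they exist, choose them and let $p_{n+1}=q$. Otherwise let $p_{n+1}=p_n$. For each $(v,m)$ the search succeeds fewer than $m$ times, by finite additivity and Lemma \ref{lem:sigma}(4).

By Lemma \ref{lem:base}, some common literal extension $q=(a,k,u)$ of the $p_n$ forces a particular $E\subseteq X_a$ to represent a member of $\dot D$ that was never chosen. Take $s$ and $m$ with $\sigma_s(E)>1/m$. After changing $u$ at finitely many letters outside $\bigcup_na_n$, we have $s=u^v$ for a modification $v$ on $\bigcup_na_n$. Then the search for $(v,m)$ succeeds every time, a contradiction.
\end{proof}

Thus $\Alg$ is complete. It adds coherent generic points $\dot x_a\in X_a$, with coordinates $\dot x_\alpha\in\omega^\omega$. Every name for a real is equivalent to $f(\dot x_a)$ for some support $a$ and some Borel $f$.

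\begin{prop}\label{prop:scale}
$\Alg$ forces $\frakb=\frakd=\kappa$ and $\frakc=\lambda$.
\end{prop}
\begin{proof}
Let $a$ be a support, let $\alpha>\max a$ be a letter, and let $s\in W_{a\cup\{\alpha\}}$. We first show that for Borel $f\colon X_a\to\omega$ the set
\[
E=\{x:f(x|a)\ge x_\alpha(\lh(s_\alpha))\}
\]
is $\sigma_s$-null. Let $C\subseteq T_{s|a}$ be closed with $f$ continuous on $C$, and put $E'=\{x\in E:x|a\in C\}$. Regard a node $t$ of $T_{s|a}$ as a state with $t_\alpha=s_\alpha$. The function $t\mapsto\sigma_t(E')$ is harmonic for $\tau_{\max a}$. It vanishes if $f$ is constant on $C\cap T_t$, since by Lemma \ref{lem:kernels}(3) the next entry of $x_\alpha$ almost surely exceeds any given number. Every branch reaches such a node, so $\sigma_s(E')=0$. Lemma \ref{lem:sigma}(3) and (4) now give $\sigma_s(E)=0$.

Let $f\colon X_a\to\omega^\omega$ be Borel. Apply the above at every node and use Lemma \ref{lem:sigma}(2). We find that $\sigma_s$-almost surely $f(x|a)(n)<x_\alpha(n)$ for all $n\ge\lh(s_\alpha)$. So $\dot x_\alpha$ is forced to dominate $f(\dot x_a)$. Hence a cofinal sequence of letters gives a scale of length $\kappa$. The $\dot x_\alpha$ are distinct and $|\Alg|\le\lambda^{\aleph_0}=\lambda$, so $\frakc=\lambda$.
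\end{proof}

\section{Conditional expectations}\label{sec:exact}

We stay in $V[G][G']$. Fix supports $r\subseteq a$ and a countable $N\prec H_\chi$ containing them and the whole construction, with $\chi$ large. Let $b$ be any support with $a\cap b=r$, and put $c=a\cup b$. We do not assume $b\in N$. States of $a,r,b,c$ are denoted by $s,t,v,w$ respectively. Let $G_r$ be the restriction of $G$ to pairs from $r$.

Our aim is to replace a function on $2^\omega$ that depends on $x_a$ by its conditional expectation given $x_r$. The replacement must remain valid when the function is evaluated at a sufficiently random point depending on $x_b$. The induction needs an abstract version of this evaluation.

\begin{defi}
A \emph{frame} consists of the following.
\begin{enumerate}
\item Spaces $(\Omega_r,\Omega_b)$, equal to $(X_r,X_b)$ or to $(W_r,W_b)$.
\item A countable symmetric subset $B$ of a real vector space, closed under rational convex combinations.
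\item Positive semidefinite symmetric forms $\seq{\cdot,\cdot}_z$ for $z\in\Omega_r$ and linear functionals $\ell_z$ for $z\in\Omega_b$. They are defined on the span of $B$, Borel in $z$, and uniformly bounded on $B$.
\end{enumerate}
We require that $B$ and the forms belong to $N$. A \emph{section} is a Borel map $\Omega_r\to B$. For a finitely additive measure $m$ on $\Omega_r$, put $\seq{g,g'}_m=\int\seq{g(z),g'(z)}_z\,dm$. Let $\HH(m)$ be the resulting Hilbert completion of the span of the sections. Let $D(m)$ be the closure of the set of sections, which is convex.

For $m$ on $\Omega_b$, let $\bar m$ be its image on $\Omega_r$ and put $\ell(m,g)=\int\ell_z(g(z|r))\,dm$. The last requirement is that for every sequence $\seq{g_j}\in N$ of sections,
\begin{equation}\label{eq:normal}
\sum_j\sup\{|\ell(m,g_j)|:m(\Omega_b)\le1,\ \|g_j\|_{\bar m}\le2^{-j}\}<\infty.
\end{equation}
\end{defi}

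If $\bar m\in N$ and $F\in D(\bar m)\cap N$, define $\ell(m,F)=\lim_j\ell(m,g_j)$, where $\seq{g_j}\in N$ and $\|g_j-F\|\le2^{-j}$. Half the difference of two sections is a section. So by \eqref{eq:normal} the limit exists and does not depend on the sequence. The convergence is uniform among the $m$ with a given image $\bar m$. Hence $\ell(m,F)$ is affine and continuous in these $m$. It is also affine in $F$, for coefficients in $N$.

Fix a bijection $p\colon\omega^2\to\omega$ that is increasing in both variables.

\begin{lem}\label{lem:small}
Suppose $\seq{\bar m_i,F_i,F_i':i<\omega}\in N$, where $F_i,F_i'\in D(\bar m_i)$ and $\|F_i-F_i'\|\le2^{-i}$. Then $\ell(m,F_i)-\ell(m,F_i')\to0$, uniformly over the $m$ with image $\bar m_i$.
\end{lem}
\begin{proof}
In $N$ choose sections $g_{ij}$ within $2^{-p(i,j)}$ of $F_i$. Apply \eqref{eq:normal} to the sections $(g_{i,j+1}-g_{ij})/2$, listed according to $p$. This gives $\ell(m,F_i)-\ell(m,g_{i0})\to0$ uniformly. Do the same for $F_i'$, and then apply \eqref{eq:normal} to $(g_{i0}-g_{i0}')/4$.
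\end{proof}

\begin{defi}
A \emph{pair} $(\varpi,F)$ in a frame consists of the following.
\begin{enumerate}
\item For $v\in W_b$, a finitely additive probability measure $\varpi_v$ on $\{z\in\Omega_b:v\preceq z\}$. Its image $\bar\varpi_{v|r}$ depends only on $v|r$, and the family $\bar\varpi$ belongs to $N\cap V[G_r]$.
\item A function $F\in N$ with $F(s)\in D(\bar\varpi_{s|r})$ for $s\in W_a$.
\end{enumerate}
Its \emph{value} is the bounded function $[\varpi,F](w)=\ell(\varpi_{w|b},F(w|a))$ on $W_c$.

We call $\varpi$ $\beta$-harmonic if all functions $v\mapsto\varpi_v(E)$ are. We call $F$ $\beta$-harmonic if all functions $s\mapsto\bar\varpi_{s|r}(E)$ and $s\mapsto\seq{F(s),g}$ are, where $g$ ranges over sections.
\end{defi}

Kernels act on families of measures by integration. A kernel $K$ on $W_a$ acts on $F$ as follows. For $m=\int\bar\varpi_{s'|r}K(s,ds')$, define $KF(s)\in\HH(m)$ by
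\[
\seq{KF(s),g}_m=\int\seq{F(s'),g}_{\bar\varpi_{s'|r}}\,K(s,ds').
\]
This makes sense whether or not the objects belong to $N$. The action is affine, respects composition, and is nonexpansive by the Cauchy--Schwarz inequality.

Moreover $KF(s)\in D(m)$. To see this, take $g$ in the span of the sections and $\eps>0$. Choose a section $g'$ such that $g'(z)$ maximizes $\seq{\cdot,g(z)}_z$ over $B$ up to $\eps$. Then $\seq{KF(s),g}\le\seq{g',g}+\eps$, and the Hahn--Banach theorem applies. We refer to this as the \emph{separation argument}.

Kernels on $W_c$ act on $\varpi$ and $F$ through their images on $W_b$ and $W_a$. Such a kernel $K$ is \emph{exact at} $(\varpi,F)$ if $(K\varpi,KF)$ is a well-defined pair and
\[
K[\varpi,F]=[K\varpi,KF].
\]

\begin{lem}[Main Lemma]\label{lem:exact}
Let $\beta<\alpha$ belong to $c$, with $\alpha$ a letter. Let $(\varpi,F)$ be a pair in any frame. Assume that $F$ is $\beta$-harmonic if $\alpha\notin a$, and that $\varpi$ is $\beta$-harmonic if $\alpha\notin b$. Then $\nu_\beta^\alpha$ is exact at $(\varpi,F)$.
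\end{lem}
\begin{proof}
We use induction on $\beta$, for all frames and all $\alpha$ at once. Write $\tau,\rho,\nu,h$ for $\tau_\beta,\rho_\beta^\alpha,\nu_\beta^\alpha,h_\beta$.

Suppose $\beta=\delta\in L$. Fix $n_0\in\dom k_\delta$ such that $\delta_{n_0}>\max(d\cap\delta)$ for each $d\in\{a,b\}$ that omits $\delta$. Replace $n(s)$ by $\max(n(s),n_0)$ in the definitions of $\tau$ and $\rho$. This changes nothing on a suitable core. It does not change $\nu$, since $\nu f$ is harmonic for the new $\tau$ by Lemma \ref{lem:kernels}. Now every $\delta_n$ in use belongs to the same sets among $a,b$ as $\delta$ does.

Both $(\nu\varpi,\nu F)$ and $(\varpi^0,F^0)=(\rho\varpi,\rho F)$ are pairs. Indeed, if $\alpha\in r$ then the projected kernels on $W_r$ belong to $N\cap V[G_r]$, and otherwise they fix $\bar\varpi$. If $\alpha\in a$ then the projected kernels on $W_a$ belong to $N$, and otherwise they fix $F$. The same reasoning applies to $\tau$, with $\beta$ in place of $\alpha$.

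If $\beta=0$, the kernels $\rho$ and $\tau$ are deterministic. Otherwise they agree at each state with kernels covered by the induction hypothesis. So $\rho$ is exact at $(\varpi,F)$, and
\begin{equation}\label{eq:step}
\parbox{0.8\textwidth}{$\tau$ is exact at every pair $(\varpi',F')$, in any frame, such that $F'$ is $\beta$-harmonic if $\beta\notin a$ and $\varpi'$ is $\beta$-harmonic if $\beta\notin b$.}
\end{equation}
We have to prove that the functions
\[
\varphi=\tau^*[\varpi^0,F^0]=\nu[\varpi,F]\qquad\text{and}\qquad\psi=[\nu\varpi,\nu F]
\]
are equal. Both are harmonic for $\tau$, the second by \eqref{eq:step}. So it suffices to prove $\varphi\approx\psi$.

\medskip
\emph{Case 1: $\{\alpha,\beta\}\not\subseteq a$.}
Then $F^0=\nu F$, and this is $\beta$-harmonic. If $\beta\notin b$, then also $\varpi^0=\nu\varpi$, so $\varphi=\tau^*\psi=\psi$.

If $\beta\in b$, then every $\tau^R\varpi^0$ has image $\bar\varpi^0$. Induction on $R$, using \eqref{eq:step}, gives
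\[
\tau^R[\varpi^0,F^0]=[\tau^R\varpi^0,F^0]
\]
for all rules $R$. By Lemma \ref{lem:star}(3) and the continuity of $\ell(m,F^0(s))$ in $m$, we get $\varphi=\psi$ on a core.

\medskip
\emph{Case 2: $\{\alpha,\beta\}\subseteq a$ but $\{\alpha,\beta\}\not\subseteq r$.}
Then $\varpi^0=\nu\varpi$, and this is $\beta$-harmonic. Let $U=\{s_i:i<\omega\}\in N$ be a core in $W_a$. The kernel $\tau$ induces maps as in Lemma \ref{lem:stable} between the finite products
\[
D_e=\prod\{D(\bar\varpi^0_{s|r}):s\in U,\ h(s)=e\},
\]
taken with the maximum norm. Both $\tau$ and $\bar\varpi^0\in V[G_r]$ belong to the extension of $V$ by the coordinates of $G$ other than $(\beta,\alpha)$. So do the forms and $F^0$, which are coded by reals. By genericity and elementarity there is $S\in G_{\beta\alpha}\cap N$ with
\[
\|\tau^R\tau^SF^0(s_i)-\tau^SF^0(s_i)\|\le2^{-i}\quad\text{for all $i$ and $R$.}
\]
The vector $\nu F(s_i)=\tau^*F^0(s_i)$ is a weak limit of vectors $\tau^R\tau^SF^0(s_i)$. So it is within $2^{-i}$ of $\tau^SF^0(s_i)$. Lemma \ref{lem:small} gives $\psi\approx[\varpi^0,\tau^SF^0]$. By \eqref{eq:step} and induction on rules in $N$, the right side equals $\tau^S[\varpi^0,F^0]$. Hence $\psi=\varphi$ by Lemma \ref{lem:star}(1).

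\medskip
\emph{Case 3: $\{\alpha,\beta\}\subseteq r$.}
Now the moment of stopping can be read from $z\in\Omega_r$. We use this to build sections that work for all sufficiently strong rules at once.

Let $U=\{s_i:i<\omega\}\in N$ be a core in $W_a$, and let $\bar U$ be its image in $W_r$. For $t\in\bar U$ the set $U_t=\{s\in U:s|r=t\}$ is finite. Call $t'\in\bar U$ a \emph{successor} of $t$ if $t\prec t'$, $h(t')=h(t)\cat|t'|$ and $t'_\alpha=t_\alpha$. Say that $z\in\Omega_r$ \emph{passes from $t$ to $t'$} if in addition $t'\preceq z$ and $z_\alpha\ne t_\alpha$.

By \eqref{eq:linear}, $z$ passes from $t$ to at most one $t'$. It can pass only finitely many times in a row, since the times stay below the first new entry of $z_\alpha$. For each successor $t'$ and each rule $R$, the measure $(\tau^R\bar\varpi^0)_{t'}$ concentrates on the $z$ that pass from $t$ to $t'$. On the other hand, $\bar\varpi^0_t$ concentrates on the $z$ that do not pass from $t$, since $\rho$ completes no step of $\tau$ before it writes $\alpha$.

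\smallskip
\emph{Step 1: one step of $\tau$.}
Fix $t\in\bar U$. A \emph{selector} $Q$ assigns to each successor $t'$ a rational vector $Q_{t'}\in\mathbb R^{U_{t'}}$ of $\ell^1$-norm at most $1$. Given sections $F'(s')$, define a section $QF'$ by
\[
QF'(z)=\sum_{s'\in U_{t'}}Q_{t'}(s')F'(s')(z)\quad\text{if $z$ passes from $t$ to $t'$,}
\]
and $QF'(z)=0$ if there is no such $t'$.

Let $\Gamma_{t'}$ be positive semidefinite matrices indexed by $U_{t'}$, with entries bounded uniformly over the successors $t'$. Consider the families $q=\seq{q_{t'}}$ of vectors for which $\Gamma_{t'}(q_{t'},q_{t'})$ is bounded. Complete them to a Hilbert space under $\int\Gamma_{t'}(q_{t'},q'_{t'})\,\tau(t,dt')$. For $s\in U_t$, let $m_\Gamma(s)$ be the vector representing
\[
q\mapsto\int\Gamma_{s'|r}(1_{s'},q_{s'|r})\,\tau(s,ds').
\]
By the separation argument, it is a limit of selectors. Put $\err_\Gamma(s,Q)=\|m_\Gamma(s)-Q\|$. Equivalently,
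\[
\err_\Gamma(s,Q)=\sup\int\xi_{s'|r}(1_{s'}-Q_{s'|r})\,\tau(s,ds').
\]
Here the supremum is over families of linear functionals $\xi_{t'}$ whose norms relative to $\Gamma_{t'}$ are bounded and satisfy $\int\|\xi_{t'}\|^2\tau(t,dt')\le1$. This has two consequences.
\begin{enumerate}
\item[(a)] If $\Gamma'\le\Gamma$ as quadratic forms, then $\err_{\Gamma'}\le\err_\Gamma$.
\item[(b)] Give each successor $t'$ a measure of the form $(\tau^R\bar\varpi^0)_{t'}$, where $R$ may depend on $t'$. If the Gram matrices of the sections $\seq{F'(s'):s'\in U_{t'}}$ are at most $\Gamma_{t'}$, then $\|QF'-\tau F'(s)\|\le\err_\Gamma(s,Q)$.
\end{enumerate}
For (b), test against $g$ using the functionals $\xi_{t'}(1_{s'})=\seq{F'(s'),g}$.

Let $(\hat\tau\Gamma)_t$ be the Gram matrix of $\seq{m_\Gamma(s):s\in U_t}$. Its entries are limits of integrals $\int\Gamma_{t'}(Q_{t'},Q'_{t'})\,\tau(t,dt')$. By (a), selectors chosen for $\Gamma+\Gamma'$ also serve for $\Gamma$, $\Gamma'$ and their convex combinations. So $\hat\tau$ is affine, and it is nonexpansive for the supremum norm on entries.

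\smallskip
\emph{Step 2: a uniform bound.}
Let $\Gamma^R_t$ be the Gram matrix of $\seq{\tau^RF^0(s):s\in U_t}$, and let $\Gamma^0_t$ be that of $\seq{F^0(s):s\in U_t}$. Then $\Gamma^R=\hat\tau^R\Gamma^0$ by induction on $R$. Indeed, the two summands of $(\tau^R\bar\varpi^0)_t$ in \eqref{eq:rule} live on disjoint Borel sets. For the second summand, approximate the vectors at the successors uniformly by sections and use (b).

The map $\hat\tau$ is defined from $\tau$, and $\Gamma^0$ is coded by a real. So Lemma \ref{lem:stable} gives $S\in G_{\beta\alpha}\cap N$ such that, for all $R$ and $t$, the entries of $\Gamma_t^{R*S}-\Gamma_t^{S_{h(t)}}$ have absolute value at most $1/|U_t|$. Thus $\Gamma_t^{R*S}\le\Gamma_t^{S_{h(t)}}+I$.

Let $\mathcal R_t$ be the set of those residues $S_e/d$ with $e\cat d=h(t)$ that are defined. It contains $S_{h(t)}$ and has at most $\lh(h(t))+1$ elements. Call a rule \emph{allowed at $t$} if it is a convex combination of members of $\mathcal R_t$ and rules $R*_{h(t)}S$. If $R$ is allowed at $t$ and $R(\emptyset)<1$, then $R/|t'|$ is allowed at each successor $t'$. Put
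\[
\Delta_t=4I+2\sum_{R\in\mathcal R_t}\Gamma_t^R.
\]
Then $\Delta\in N$, and its entries are bounded on the successors of any given state. Since $\Gamma^R$ is affine in $R$, we have $2\Gamma^R_t+2I\le\Delta_t$ for every $R$ allowed at $t$.

\smallskip
\emph{Step 3: the sections $\Phi(s)$.}
Working in $N$, choose
\begin{itemize}
\item positive $\eps_s$ with $\bar\eps_{s_i}\le\min(2^{-i},1/|U_{s_i|r}|)$,
\item sections $F^1(s)$ within $\eps_s$ of $F^0(s)$, and
\item selectors $Q^{s,j}$ with $\err_\Delta(s_i,Q^{s_i,j})\le\min(\eps_{s_i},2^{-p(i,j)})$.
\end{itemize}
For $s\in U$ define $\Phi(s)(z)=(Q^{s,0}\Phi)(z)$ if $z$ passes from $s|r$, and $\Phi(s)(z)=F^1(s)(z)$ otherwise. For each $z$ this is a finite recursion. So the $\Phi(s)$ are sections, and $\Phi\in N$. Let $F^1$ and $\Phi$ vanish outside $U$.

We claim that for $s\in U$ and $R$ allowed at $s|r$,
\begin{equation}\label{eq:norm}
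\|\Phi(s)-\tau^RF^0(s)\|\le\bar\eps_s\quad\text{in }\HH((\tau^R\bar\varpi^0)_{s|r}).
\end{equation}
Note that \eqref{eq:norm} for all $s\in U_t$ bounds the Gram matrix of $\seq{\Phi(s):s\in U_t}$ by $2\Gamma_t^R+2I\le\Delta_t$. We prove \eqref{eq:norm} by induction on $R$. On the first summand of \eqref{eq:rule} the error is at most $\eps_s$. On the second, (b) and the induction hypothesis bound it by $\eps_s+\sup_{s'}\bar\eps_{s'}\le\bar\eps_s$, where $s'$ ranges over the states of $U$ above successors of $s|r$.

\smallskip
\emph{Step 4: evaluation.}
Apply \eqref{eq:normal} to the sections $\frac12(Q^{s_i,j+1}-Q^{s_i,j})\Phi$, listed according to $p$. Let $\eta_{s_i}$ be twice the sum over $j$ of the corresponding suprema. Then $\sum_s\eta_s<\infty$. We claim that for $s=w|a\in U$ and $R$ allowed at $t=s|r$,
\begin{equation}\label{eq:value}
\big|\tau^R[\varpi^0,F^1](w)-\ell((\tau^R\varpi^0)_{w|b},\Phi(s))\big|\le\bar\eta_s.
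\end{equation}
The first summands of \eqref{eq:rule} contribute equally to the two terms. Suppose $R(\emptyset)<1$ and put $\varpi'_v=(\tau^{R/|v|}\varpi^0)_v$. By induction on $R$ it suffices to show
\begin{equation}\label{eq:onestep}
\Big|\int\ell(\varpi'_{w'|b},\Phi(w'|a))\,\tau(w,dw')-\ell((\tau\varpi')_{w|b},Q^{s,0}\Phi)\Big|\le\eta_s.
\end{equation}

For this we define a second frame, on the spaces $(W_r,W_b)$. Its set $B$ consists of the finitely supported rational vectors on $U$ of $\ell^1$-norm at most $1$. At a successor $t'$ of $t$, its form is $\Delta_{t'}$ applied to the coordinates in $U_{t'}$. At other states the form is $0$. Its functionals are given by
\[
\ell'_v(1_{s'})=\ell(\varpi'_v,\Phi(s'))\quad\text{if $v|r$ is a successor of $t$ and $s'\in U_{v|r}$,}
\]
and $\ell'_v(1_{s'})=0$ otherwise.

We check \eqref{eq:normal}. Only the part of a section that forms a selector $Q$ matters. Given $m$ on $W_b$, let $m'$ be the integral of $\varpi'_v$ with respect to $m$ over those $v$ for which $v|r$ is a successor of $t$. Then $\ell'(m,Q)=\ell(m',Q\Phi)$. Step 3 gives $\|Q\Phi\|_{\bar m'}\le\|Q\|_{\bar m}$. Since $\Phi\in N$, condition \eqref{eq:normal} transfers from the original frame.

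In the second frame take the pair consisting of the point masses at $v$ and the constant sections $1_{s'}$, with $0$ for $s'\notin U$. The kernel $\tau$ is exact at this pair by \eqref{eq:step}. The selectors $Q^{s,j}$ are within $2^{-j}$ of $m_\Delta(s)$, so exactness says that
\[
\int\ell(\varpi'_{w'|b},\Phi(w'|a))\,\tau(w,dw')=\lim_j\ell((\tau\varpi')_{w|b},Q^{s,j}\Phi).
\]
If $s=s_i$, then $\frac12(Q^{s,j+1}-Q^{s,j})\Phi$ has norm at most $2^{-p(i,j)}$ for the image of $(\tau\varpi')_{w|b}$. So the limit is within $\eta_s$ of the term with $j=0$. This proves \eqref{eq:onestep} and \eqref{eq:value}.

\smallskip
Finally, let $w$ lie in a core over $U$ and put $s=w|a$. By Lemma \ref{lem:star}(3), $\tau^*(w,\cdot)$ is a limit of measures $\tau^R(w,\cdot)$ with $R$ allowed. Testing \eqref{eq:norm} against each $g$ and passing to the limit gives $\|\Phi(s)-\nu F(s)\|\le\bar\eps_s$. Passing to the limit in \eqref{eq:value} gives $\tau^*[\varpi^0,F^1]\approx[\nu\varpi,\Phi]$. By Lemma \ref{lem:small} we have $[\varpi^0,F^1]\approx[\varpi^0,F^0]$ and $[\nu\varpi,\Phi]\approx\psi$. Hence $\varphi\approx\psi$.
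\end{proof}

\section{Consistency of $\GP(\all)$ with large $\frakb$}\label{sec:proof}

The null set produced by the next proposition does not depend on $b$.

\begin{prop}\label{prop:cover}
Let $r\subseteq a$ be supports. For $k<\omega$ let $C_k$ be a Borel map from $X_a$ to the clopen subsets of $2^\omega$ of measure at most $2^{-k}$. There are Borel maps $E_j$ from $X_r$ to the clopen sets, with $\sum_j\mu(E_j(x))<\infty$ for all $x$, that have the following property. If $b$ is a support, $a\cap b=r$, $\max b<\max a$ and $y\colon X_b\to2^\omega$ is Borel, then $\Alg$ forces
\[
y(\dot x_b)\in\limsup_kC_k(\dot x_a)\ \Longrightarrow\ y(\dot x_b)\in\limsup_jE_j(\dot x_r).
\]
\end{prop}
\begin{proof}
Choose $N$ as in Section \ref{sec:exact} with $\seq{C_k}\in N$. Let $B$ be the set of locally constant rational functions $2^\omega\to[-1,1]$. At every $x\in X_r$ use the inner product of $L^2(\mu)$. Enumerate the sequences of sections in $N$ as $\seq{g^i_j:j<\omega}$ for $i<\omega$. Let $E_j(x)$ be the union of the sets $\{|g_j^i(x)|>2^{-j/4}\}$ over those $i\le j$ with $\|g_j^i(x)\|_2\le2^{-j/2}$. Then $\mu(E_j(x))\le(j+1)2^{-j/2}$.

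Now fix $b$, $y$ and $J<\omega$. Put
\[
Y=\{x\in X_b:(\forall j\ge J)\ y(x)\notin E_j(x|r)\},\qquad\ell_x(f)=1_Y(x)f(y(x)).
\]
If $j\ge i,J$ and $\|g_j^i\|_{\bar m}\le2^{-j}$, then $|\ell(m,g_j^i)|\le2^{-j/4}+2^{-j}$ by Chebyshev's inequality. So we have defined a frame. Put $c=a\cup b$ and regard all sets and maps as defined on $X_c$. Since $I_c$ is a $\sigma$-ideal and $J$ is arbitrary, it suffices to prove that for every $w\in W_c$,
\begin{equation}\label{eq:goal}
\sigma_w(Y\cap\{y\in\limsup\nolimits_kC_k\})=0.
\end{equation}

Let $s=w|a$ and $\tau=\tau_{\max c}$. The family $\sigma^b$ is harmonic at all levels, and its image $\sigma^r$ belongs to $N\cap V[G_r]$. Also $\max c\in a\setminus b$. So $\tau\sigma^b=\sigma^b$, and by Lemma \ref{lem:exact} the kernel $\tau$ is exact at every pair $(\sigma^b,F)$.

In $N$ choose closed sets $K_n\subseteq T_s$ of measure greater than $1-2^{-n}$ on which all $C_k$ are continuous. For a node $s'$ of $T_s$, define $O_n(s')$ as follows. For each $k$ with $2n<k\le\operatorname{height}(s')$, check whether some node $s''\preceq s'$ has $K_n\cap T_{s''}$ nonempty and $C_k$ constant on this set. If so, the constant value is unique. Let $O_n(s')$ be the union of these values. The sets $O_n(s')$ are clopen, increase along branches, and have measure at most $4^{-n}$. Let $O_n(x)$ be their union along $x$. For $x\in K_n$ we have $\limsup_kC_k(x)\subseteq O_n(x)$.

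For nodes $s'$ define $F_n(s')\in\HH(\sigma^r_{s'|r})$ by
\[
\seq{F_n(s'),g}=\int\!\!\int_{O_n(x)}g(x|r)\,d\mu\,d\sigma_{s'}(x),
\]
and let $F_n$ vanish at other states. Then $\seq{F_n}\in N$, $\|F_n(s)\|\le2^{-n}$, and $\tau F_n=F_n$ at nodes. By the separation argument, $F_n(s')$ is a limit of sections with values between $1_{O_n(s')}$ and $1$. Therefore $f_n=[\sigma^b,F_n]$ is harmonic on the nodes $w'$ of $T_w$ and satisfies
\[
f_n(w')\ge\sigma_{w'}(Y\cap\{y\in O_n(w'|a)\}).
\]
By Lemma \ref{lem:small}, $f_n(w)\to0$.

Let $K\subseteq T_w$ be closed, of measure greater than $1-\eps$, with $y$ and $1_Y$ continuous on $K$. Suppose $x\in K\cap Y$ and $y(x)\in O_n(x)$. At a late enough node $w'$ of $x$, the set $K\cap T_{w'}$ is contained in $Y\cap\{y\in O_n(w'|a)\}$. At this node $f_n(w')+\sigma_{w'}(T_w\setminus K)\ge1$. By Lemma \ref{lem:sigma}(1), the set of such $x$ has measure at most $f_n(w)+\eps$. So the left side of \eqref{eq:goal} is at most $f_n(w)+2\eps+2^{-n}$. Let $n\to\infty$ and $\eps\to0$.
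\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Force with $\Alg$ over $V[G][G']$. Cofinalities are preserved, and (1) is Proposition \ref{prop:scale}. Clause (3) follows from (1), (2) and Lemma \ref{lem:sufficient}.

For (2), let $\dot X$ be a name for a non-null set. Since $\CH$ holds in $V[G][G']$, there is $M\prec H_\chi$ of size $\aleph_1$ that is closed under countable sequences and contains $\dot X$ and the construction. We show that the members of $\dot X$ with names in $M$ are forced to form a non-null set.

Let $\dot Z$ be a name for a null set. There are a support $a$ and maps $C_k$ as in Proposition \ref{prop:cover} such that $\dot Z\subseteq\limsup_kC_k(\dot x_a)$ is forced. The set $a\cap M$ is closed, and it contains $\delta_n$ whenever $\delta\in a\cap M\cap L$ and $n\in\dom k_\delta$. Also $M\cap\Theta$ is bounded in $\Theta$, since $\kappa\ge\aleph_2$. So after adding two letters to $a$, we may assume that $r=a\cap M$ is a support and that $\max a>\sup(M\cap\Theta)$.

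Take $\seq{E_j}$ from Proposition \ref{prop:cover}. This sequence is coded by a real and an enumeration of $r$, so it belongs to $M$. By elementarity there is a name $\dot y\in M$ forced to lie in $\dot X\setminus\limsup_jE_j(\dot x_r)$. We can write $\dot y=y(\dot x_b)$ with $y$ Borel and $b\in M$ a support containing $r$. Then $b\subseteq M$, so $a\cap b=r$ and $\max b<\max a$. By Proposition \ref{prop:cover}, $\dot y\notin\dot Z$ is forced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Sufficiency follows from Theorem \ref{thm:main}. For necessity, recall that $\frakb\le\frakc$, that $\frakb$ is regular and that $\cf(\frakc)>\omega$. Theorem \ref{thm:necessary} gives $\frakb\ge\aleph_2$.
\end{proof}

\section{Open problems}

The algebra $\Alg$ always adds a scale. So the following question of Goto remains open.

\begin{prob}[{\cite[Problem 11.1(2)]{Got22}}]
Can $\GP(\all)$ hold when $\frakb<\frakd$?
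\end{prob}

By Section \ref{sec:conditions}, $\GP(\all)$ follows from $\shr(\nul)<\frakb$ and implies $\cov(\meager)<\frakb$.

\begin{prob}
Does $\GP(\all)$ imply $\shr(\nul)<\frakb$, or at least $\operatorname{non}(\nul)<\frakb$?
\end{prob}

\end{document}
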